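# Conditional independence models without rational points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matúš conjectured in 1999 that every conditional independence (CI) structure of finite random variables can be realized with rational probabilities. We disprove this. For every real algebraic number $\alpha$, we construct a strictly positive binary distribution whose CI structure cannot be realized, on any finite alphabets, over a field that omits $\alpha$. The same reductions show that binary CI implication is complete for co-succ-$\exists\mathbb R$, and that CI implication for strictly positive distributions is undecidable.

## 1. Introduction

All random variables take finitely many values. A *CI statement* has the form $A\perp B\mid C$, where $A,B,C$ are sets of variables. It is *disjoint* if these sets are pairwise disjoint. We write $A\le C$ for $A\perp A\mid C$, which says that $A$ is a function of $C$. Mutual independence is expressed by a chain of CI statements.

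The *CI structure* of a distribution is the set of disjoint statements it satisfies. By the chain rule, it is determined by the statements in which $A$ and $B$ are single variables.

An *implication* consists of finitely many premises and one conclusion, all CI statements. It is disjoint if all its statements are. A *counterexample* is a distribution that satisfies the premises and violates the conclusion.

A distribution $P$ is *positive* if every point of the product of the alphabets has positive probability. We write $\mathbb Q(P)$ for the field generated by its probabilities.

### Previous results

**Rationality.** Matúš [13, p. 275] conjectured that every CI structure is realized by a rational distribution. Sturmfels [16, §5] included the question, for positive tables of a fixed format, among his open problems in algebraic statistics. He suggested that rational points might be absent for small alphabets but always appear for large ones. Boege [4] records the conjecture as open, and Clarke, Grace, Mohammadi and Motwani [5] propose an approach through matroids. The closest known result concerns Gaussians, where Boege [3] proved that all real algebraic numbers are needed.

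**Implication.** The implication problem, studied by Geiger and Pearl [6], is undecidable for unrestricted finite alphabets (Li [11]; Kühne and Yashfe [9]). For binary or bounded alphabets, it is in EXPSPACE [7, 12] and is coNEXP-hard (Makowski [12]). Its exact complexity was left open in [12]. These lower bounds rely on functional dependences, so they do not apply to positive distributions.

### New results

**Theorem 1.** For every real algebraic number $\alpha$ there is a positive distribution $P$ of binary variables with the following property. If $P'$ has the same CI structure as $P$, then $\alpha\in\mathbb Q(P')$. Here $P'$ may have arbitrary finite alphabets and need not be positive.

Taking $\alpha=\sqrt2$ disproves Matúš's conjecture and answers Sturmfels's question negatively, even if the alphabets may be enlarged. More generally, a subfield of $\mathbb R$ realizes all CI structures if and only if it contains all real algebraic numbers. The "if" direction is Tarski's transfer principle.

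The class succ-$\exists\mathbb R$ is the succinct version of the existential theory of the reals [17]. It equals nondeterministic exponential time on a real RAM [2].

**Theorem 2.** Validity of CI implications is co-succ-$\exists\mathbb R$-complete for each of the following classes:

- distributions with alphabet bounds given in binary as part of the input;
- binary distributions;
- positive binary distributions.

Hardness holds for disjoint implications.

In particular, these problems are in coNEXP if and only if succ-$\exists\mathbb R$ equals NEXP.

**Theorem 3.** It is undecidable whether a disjoint CI implication holds for all positive distributions on finite alphabets.

### Method

We start from the idea behind the hardness proofs of Bläser, Dörfler, Liśkiewicz and van der Zander [1]: structural independence can replace arithmetic. If copies of variables are forced to be independent, a product of probabilities becomes the probability of a conjunction. An exponentially large table can be read several times through copies that see only their own arguments and must agree on equal arguments. Section 2 develops this idea.

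The language of [1] can name values and compare probabilities. CI statements can do neither, and they cannot bound alphabets. Section 3 overcomes this by extracting bits from any finite distribution that satisfies suitable CI statements. Section 4 removes zero probabilities by storing an arbitrary distribution in the small conditional correlations of a positive one.

The proof of Theorem 1 is self-contained.

## 2. Arithmetic from independence

A *bit system* consists of:

- bits $Z_1,\dots,Z_n$;
- forbidden patterns, each involving at most three bits;
- unconditional independence statements between sets of bits.

A *solution* is a distribution on $\{0,1\}^n$ that gives every forbidden pattern probability zero, satisfies the independence statements, and makes $Z_1$ nonconstant.

Our systems have a tuple $Y$ of *base bits* and include the statement $Z_1\perp Y$. Given a subtuple $U$ of $Y$ and Boolean circuits $F,G$ with input $Y$, we can impose the *test*
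$$\Pr(F=1\mid U)=\Pr(G=1\mid U).$$

To do so, take a circuit of fan-in two whose output $O$ equals $F$ when $Z_1=1$ and $G$ when $Z_1=0$. Add one bit per gate, forbid incorrect gate values, and require $Z_1\perp(U,O)$. Since $Z_1$ is nonconstant and independent of $Y$, this requirement is equivalent to the test.

In particular, testing a bit against its negation, with $U$ empty, forces it to be fair.

**Lemma 4.** Suppose $\alpha$ is the only root in $[0,1]$ of $f\in\mathbb Z[x]$. There is a solvable bit system with a bit $X_1$ such that $\Pr(X_1=1)=\alpha$ in every solution.

*Proof.* Write $f=f_+-f_-$, where each of $f_+,f_-$ is a sum of at most $2^t$ monomials $x^j$, with repetitions allowed. Take mutually independent base bits $X_1,\dots,X_{\deg f}$ and $C_1,\dots,C_t$. Use tests to make the $C_i$ fair and to give all the $X_i$ a common probability $x$ of being 1.

Assign the monomials of $f_+$ to distinct values of $C=(C_1,\dots,C_t)$. Let $F_+$ output $X_1\wedge\dots\wedge X_j$ on a value assigned to $x^j$, and 0 on unassigned values. The empty conjunction is 1. Define $F_-$ in the same way.

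Then $\Pr(F_\pm=1)=2^{-t}f_\pm(x)$, so testing $F_+$ against $F_-$ imposes exactly $f(x)=0$. ∎

For Theorem 2 we use the following succ-$\exists\mathbb R$-complete problem [17, §5]. Given circuits $c_0,\dots,c_6:\{0,1\}^M\to\{0,1\}^m$, decide whether there are numbers $x_u\in[-1/8,1/8]$, for $u\in\{0,1\}^m$, such that for all $j$,
$$x_{c_0(j)}=\tfrac18,\qquad x_{c_1(j)}+x_{c_2(j)}=x_{c_3(j)},\qquad x_{c_4(j)}x_{c_5(j)}=x_{c_6(j)}.$$

**Lemma 5.** Solvability of bit systems is succ-$\exists\mathbb R$-hard.

*Proof.* The base bits are a string $J\in\{0,1\}^M$, bits $C_1,C_2,C_3,\eta$, and three blocks $(U_k,\xi_k)$, where $U_k\in\{0,1\}^m$ and $\xi_k$ is a bit. Impose the following:

- the bits of $J$, the bits $C_1,C_2,C_3,\eta$, and the three blocks are mutually independent;
- the bits within each $U_k$ are mutually independent;
- all base bits except the $\xi_k$ are fair.

Read $\eta$, the $\xi_k$, and circuit outputs as signs $\pm1$. The remaining freedom in the base bits consists of three arbitrary tables
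$$y^k_u=\mathbb E[\xi_k\mid U_k=u]\in[-1,1].$$

Impose the tests below, conditional on $U=(J,U_1,U_2,U_3)$. When the guard fails, both circuits output 1.

| Guard | $F$ | $G$ |
|---|---|---|
| $U_1=U_k$ (one test for each $k=2,3$) | $\xi_1$ | $\xi_k$ |
| $U_1=c_0(J)$ | $\xi_1$ | $1$ |
| $U_k=c_k(J)$ for $k=1,2,3$ | $\xi_1$ if $C_1=1$, else $\xi_2$ | $\xi_3$ if $C_1=1$, else $\eta$ |
| $U_k=c_{k+3}(J)$ for $k=1,2,3$ | $\xi_1\xi_2$ if $C_1=C_2=C_3=1$, else $\eta$ | $\xi_3$ |

Every value of $U$ has positive probability. The first row says that the three tables equal a single table $y$. The other rows say
$$y_{c_0(j)}=1,\qquad y_{c_1(j)}+y_{c_2(j)}=y_{c_3(j)},\qquad \tfrac18y_{c_4(j)}y_{c_5(j)}=y_{c_6(j)}.$$
These are the given equations with $x=y/8$. ∎

## 3. Extracting bits from arbitrary alphabets

**Proposition 6.** From a bit system one can compute in polynomial time an implication, whose variables include $Z_1,\dots,Z_n$, with these properties.

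(a) If the system has a solution, the implication has a binary counterexample.

(b) For every counterexample, on any finite alphabets, there are $\{0,1\}$-valued maps $h_i$ such that the law of $(h_1(Z_1),\dots,h_n(Z_n))$ is a solution.

Each value of each variable will determine a factorization of one auxiliary probability space. The associated bit will record which factor contains a fixed minimal piece of that space. Treating product decompositions as propositions is an idea from quantum logic [8].

### Construction

Add bits $R,Z_1',\dots,Z_n'$, and forbid the patterns that violate $Z_j'=Z_j\oplus R$. Let $\Lambda$ be the set of all $2n+1$ bits, now regarded as variables with unrestricted alphabets.

Below, $T$ ranges over the nonempty subsets of $\Lambda$ of size at most three. Introduce variables $D$, $V$, and $W_{T,a}$ for each $T$ and $a\in\{0,1\}^T$. For $T=\{X\}$ we write $W_{X,0}$ and $W_{X,1}$. The premises are:

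- **(A1)** The independence statements of the system, together with $D\perp\Lambda$, $Z_i\perp R$, and $Z_i\perp Z_j'$ for all $i,j$.
- **(A2)** For each $T$: every $W_{T,a}\le(T,D)$; $D\le(T,(W_{T,a})_a)$; and the $W_{T,a}$ are mutually independent given $T$.
- **(A3)** For $X\in T$ and $c\in\{0,1\}$: given $T$, the variable $W_{X,c}$ and the tuple $(W_{T,a}:a_X=c)$ are functions of each other.
- **(A4)** $W_{T,a}$ is constant whenever $a$ is a forbidden pattern on $T$.
- **(A5)** $V\le(Z_1,W_{Z_1,0})$ and $V\perp W_{Z_1,1}\mid D$.

The conclusion is $V\perp W_{Z_1,1}$.

### Proof of (a)

Take a solution $Z$ and independent fair bits $R,D$, independent of $Z$. Put
$$Z'_j=Z_j\oplus R,\qquad W_{T,a}=D\cdot\mathbf 1[T=a],\qquad V=(1-Z_1)(1-D).$$

Then (A1) holds. Given $T$, one $W_{T,a}$ equals $D$ and the others vanish, which gives (A2)–(A4). We have $V=1-Z_1-W_{Z_1,0}$, and for either value of $D$ one of $V,W_{Z_1,1}$ vanishes. This gives (A5).

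The events $V=1$ and $W_{Z_1,1}=1$ are disjoint and both have positive probability, so the conclusion fails. (This pair is a classical example; see [15].)

### Proof of (b)

Let $\Omega$ be the support of $D$, equipped with the law of $D$. An *algebra* means a Boolean subalgebra of $2^\Omega$. Algebras form a finite lattice under $\cap$ and $\vee$. The algebra $\{\emptyset,\Omega\}$ is *trivial*.

Suppose that $\mathcal F_1,\dots,\mathcal F_k$ are independent and generate $2^\Omega$. Then $\Omega$ is the Cartesian product of their sets of atoms. This has two consequences.

**(i)** The algebras $\mathcal F_J=\bigvee_{j\in J}\mathcal F_j$ satisfy $\mathcal F_J\cap\mathcal F_{J'}=\mathcal F_{J\cap J'}$.

**(ii)** For $k=2$, call an algebra *split* by $(\mathcal F_1,\mathcal F_2)$ if it equals $\mathcal G_1\vee\mathcal G_2$ with $\mathcal G_j\subseteq\mathcal F_j$. The split algebras form a sublattice. Closure under joins is clear. For intersections, a set lies in $\mathcal G_1\vee\mathcal G_2$ exactly when all its sections in direction $j$ lie in $\mathcal G_j$, for $j=1,2$. Hence
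$$(\mathcal G_1\vee\mathcal G_2)\cap(\mathcal G_1'\vee\mathcal G_2')=(\mathcal G_1\cap\mathcal G_1')\vee(\mathcal G_2\cap\mathcal G_2').$$

From now on, a *value* means a value of positive probability.

**Step 1: values give factorizations.** Fix a value $t$ of $T$. Conditioning on $T=t$ leaves the law of $D$ unchanged and makes $W_{T,a}$ a function of $D$. Let $\mathcal F_{T,a}(t)$ be the algebra generated by this function.

By (A2), these algebras, indexed by $a$, are independent and generate $2^\Omega$. By (A4), those with forbidden $a$ are trivial. By (A3),
$$\mathcal F_{X,c}(t_X)=\bigvee_{a:\,a_X=c}\mathcal F_{T,a}(t)\qquad(X\in T).\tag{1}$$
Together with (i), this gives, for nonempty $T'\subseteq T$ and $b\in\{0,1\}^{T'}$,
$$\bigcap_{X\in T'}\mathcal F_{X,b_X}(t_X)=\bigvee_{a\text{ extending }b}\mathcal F_{T,a}(t).\tag{2}$$

**Step 2: the factorizations are compatible.** Let $\mathcal L$ consist of the algebras that are split by $(\mathcal F_{Z_i,0}(z),\mathcal F_{Z_i,1}(z))$ for every $i$ and every value $z$ of $Z_i$. By (ii), $\mathcal L$ is a sublattice. We claim that it contains every $\mathcal F_{Z_j,c}(z)$.

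First let $Y\in\{R,Z'_1,\dots,Z'_n\}$, and let $y$ be a value of $Y$. For any value $z$ of $Z_i$, the pair $(z,y)$ is a value of $T=\{Z_i,Y\}$, because $Z_i\perp Y$. By (1),
$$\mathcal F_{Y,c}(y)=\mathcal F_{T,(0,c)}(z,y)\vee\mathcal F_{T,(1,c)}(z,y).$$
The two terms lie in $\mathcal F_{Z_i,0}(z)$ and $\mathcal F_{Z_i,1}(z)$ respectively. Thus $\mathcal F_{Y,c}(y)\in\mathcal L$.

Now extend a value $z$ of $Z_j$ to a value $(z,r,z')$ of $(Z_j,R,Z'_j)$. Patterns violating the parity constraint have trivial algebras. So (1) and (2) give
$$\mathcal F_{Z_j,c}(z)=\bigvee_{b\in\{0,1\}}\bigl(\mathcal F_{R,b}(r)\cap\mathcal F_{Z'_j,\,b\oplus c}(z')\bigr)\in\mathcal L.$$

**Step 3: the factorization of $Z_1$ varies.** Write $\mathcal F_c(z)=\mathcal F_{Z_1,c}(z)$ and $W=W_{Z_1,1}$.

Suppose that neither $\mathcal F_0(z)$ nor $\mathcal F_1(z)$ depends on $z$. Since $Z_1\perp D$ and $V\le(Z_1,W_{Z_1,0})$, the function $\Pr(V=v\mid D)$ on $\Omega$ is then $\mathcal F_0$-measurable. Likewise $\Pr(W=w\mid D)$ is $\mathcal F_1$-measurable. These algebras are independent, so (A5) gives
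$$\Pr(V=v,W=w)=\mathbb E\bigl[\Pr(V=v\mid D)\Pr(W=w\mid D)\bigr]=\Pr(V=v)\Pr(W=w).$$
This is impossible in a counterexample.

Hence $\mathcal F_c(z_0)\not\subseteq\mathcal F_c(z_1)$ for some $c,z_0,z_1$. By Step 2, $\mathcal F_c(z_0)$ is split by the pair belonging to $z_1$. Therefore $\mathcal F_c(z_0)\cap\mathcal F_{1-c}(z_1)$ is a nontrivial member of $\mathcal L$. Choose a minimal nontrivial $\mathcal A\in\mathcal L$ contained in it.

**Step 4: the labels.** Fix $i$ and a value $z$ of $Z_i$. Since $\mathcal A$ is split, $\mathcal A\cap\mathcal F_{Z_i,b}(z)$ is nontrivial for some $b$. This intersection belongs to $\mathcal L$, so minimality gives $\mathcal A\subseteq\mathcal F_{Z_i,b}(z)$. By (i), only one $b$ has this property. Define $h_i(z)=b$.

By the choice of $\mathcal A$, we have $h_1(z_0)\ne h_1(z_1)$, so $h_1(Z_1)$ is nonconstant.

Suppose a value $t$ of some $T\subseteq\{Z_1,\dots,Z_n\}$ is labelled by the pattern $a$. Then (2) gives $\mathcal A\subseteq\mathcal F_{T,a}(t)$. This algebra is therefore nontrivial, so $a$ is not forbidden.

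Finally, applying a function to each variable preserves unconditional independence. So the labels form a solution. ∎

### Making the statements disjoint

The next lemma is a variant of a device of Li [10].

**Lemma 7.** From an implication $I$ one can compute in polynomial time a disjoint implication $I'$ with these properties.

(a) A binary counterexample to $I$ gives a binary counterexample to $I'$.

(b) In every counterexample to $I'$, suitable functions of the variables form a counterexample to $I$.

*Proof.* Replace each variable $V_i$ by three variables $V_i^1,V_i^2,V_i^3$. Let $E_i$ be the tuple of all new variables with subscript other than $i$. Require
$$V_i^s\perp(V_i^r,E_i)\mid V_i^t\qquad\text{whenever }\{r,s,t\}=\{1,2,3\}.$$
Replace each statement $A\perp B\mid C$ of $I$, including the conclusion, by $A^1\perp B^2\mid C^3$. Taking three identical copies proves (a).

For (b), work on the support. Let $K_i^{st}$ be a variable generating the intersection of the algebras of $V_i^s$ and $V_i^t$. The conditional law of $(V_i^r,E_i)$ given $(V_i^s,V_i^t)$ is a function of $V_i^s$ alone, and also of $V_i^t$ alone. Hence
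$$(V_i^s,V_i^t)\perp(V_i^r,E_i)\mid K_i^{st}.\tag{3}$$

Since $V_i^s\perp V_i^t\mid V_i^r$, the variable $K_i^{st}$ is also a function of $V_i^r$. So the three variables $K_i^{st}$ generate the same algebra, and we call any one of them $K_i$.

By (3), $V_i^1,V_i^2,V_i^3,E_i$ are mutually independent given $K_i$. Consequently, given all the $K_i$, the new variables are independent, and the law of $V_i^s$ depends only on $K_i$. Write $k(a)$ for the value of $K_A$ determined by $A^1=a$, and similarly for $b$ and $c$. Then
$$\Pr(A^1=a,B^2=b,C^3=c)=\Pr\bigl(K_A=k(a),K_B=k(b),K_C=k(c)\bigr)\,q_1(a)q_2(b)q_3(c)$$
with positive factors $q_j$.

A CI statement says that each slice with fixed $c$ has rank at most one. Repeating or rescaling rows and columns preserves rank. So $A^1\perp B^2\mid C^3$ holds exactly when $K_A\perp K_B\mid K_C$ does, and the $K_i$ form a counterexample to $I$. ∎

## 4. Passing to positive distributions

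**Proposition 8.** From a disjoint implication $I$ one can compute in polynomial time a disjoint implication $I^+$ with these properties.

(a) If $I$ has a counterexample, then $I^+$ has a positive counterexample, which is binary if the first one is.

(b) Let $P^+$ be any counterexample to $I^+$. Put $K=\mathbb Q(P^+)$, and let $\overline K$ be its algebraic closure in $\mathbb C$. Then $I$ has a counterexample $P$ with probabilities in $\overline K$ such that $\sigma\circ P$ is real and nonnegative for every $\sigma\in\operatorname{Aut}(\overline K/K)$.

### 4.1 Equations for a density

Let $I$ have $n$ variables. Introduce *context variables*
$$\Gamma=(S,S',R),\qquad S=(S_1,\dots,S_n),\qquad S'=(S'_1,\dots,S'_n).$$
A *letter* is a symbol for a function of a specified subset of $\Gamma$, called its *scope*. The constant letters $0$ and $1$ have empty scope.

The *main letters* are:

- $\rho$, with scope $S$;
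- for each premise $A\perp B\mid C$, new letters $m,\varphi,\psi$, with scopes $S_{ABC},S_{AC},S_{BC}$;
- for the conclusion $A\perp B\mid C$, letters $u,v,e,e'$, with scopes $S_{AC},S_B,S,S$.

The *auxiliary letters* are $y$, with scope $R$, and two letters $\tilde f,\hat f$ for each main letter $f$, with scopes $S'$ and $(S',R)$.

Consider the following equations.

- **(E1)** $\mathbb E[\rho]=1$.
- **(E2)** For each premise: $\mathbb E[\rho\mid S_{ABC}]=m$ and $\varphi\cdot\psi=m\cdot1$.
- **(E3)** For the conclusion: $\rho\cdot u=e\cdot1$, $\ e\cdot v=e'\cdot1$, $\ \mathbb E[e\mid S_C]=0$, and $\mathbb E[e']=1$.
- **(E4)** For each main $f$: $y\cdot\tilde f=\hat f\cdot1$ and $\mathbb E[\hat f\mid S]=f$.
- **(E5)** For all main $f,g$: $g\cdot1=1\cdot g$, $\ g\cdot y=y\cdot g$, and $g\cdot\tilde f=\tilde f\cdot g$.

Each equation has one of two forms:

- a *product equation* $f_1\cdot f_2=f_3\cdot f_4$, with $f_1\ne f_2$ and $f_3\ne f_4$ as letters;
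- an *averaging equation* $\mathbb E[f\mid\Delta]=g$, with $f\ne g$ and $\operatorname{scope}(g)\subseteq\Delta\subseteq\Gamma$.

On large alphabets the letters will become matrices. Equations (E4) and (E5) will force the main ones to commute.

**Lemma 9.** Let $S$ have a positive product law $\pi$, and let $\rho\ge0$. Then $P=\rho\pi$ is a counterexample to $I$ if and only if $\rho$ extends to a complex-valued solution of (E1)–(E3). In that case a real solution exists.

*Proof.* Equation (E1) says that $P$ has total mass one. Since $\pi$ is a product, (E2) is solvable exactly when every $C$-slice of the $ABC$-marginal of $P$ has rank at most one. This is the premise, and real factors then exist.

Equations (E3) say that $\sum_aP(a,c)u(a,c)=0$ for every $c$, and that $\mathbb E_P[uv]=1$. If the conclusion holds, the first condition forces $\mathbb E_P[uv]=0$, so there is no solution.

If the conclusion fails, choose $a,b,c$ with $P(a,b\mid c)\ne P(a\mid c)P(b\mid c)$. Take
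$$u=\mathbf 1[S_C=c]\bigl(\mathbf 1[S_A=a]-P(a\mid c)\bigr),$$
and let $v$ be a suitable real multiple of $\mathbf 1[S_B=b]$. ∎

### 4.2 The implication $I^+$

Besides $\Gamma$, the variables of $I^+$ are two anchors $D,D'$, a variable $X_f$ for each letter $f$, and the *hubs* introduced below. We call these additional variables *signals*.

For hubs $h,k$ and $\operatorname{scope}(f)\subseteq\Delta\subseteq\Gamma$, let $\operatorname{Link}_\Delta(h,f,k)$ denote the three statements
$$h\perp X_f\mid(D',\Delta),\qquad X_f\perp k\mid(D,\Delta),\qquad h\perp k\mid(X_f,\Delta).$$

The premises of $I^+$ are:

- **(B1)** $S_1,\dots,S_n$ are mutually independent, $S\perp S'$, and $S\perp R$.
- **(B2)** For each letter $f$: $X_f\perp\Gamma$ and $(X_f,D,D')\perp\Gamma\setminus\operatorname{scope}(f)\mid\operatorname{scope}(f)$. For the constant letters, also $X_0\perp D$ and $D\perp D'\mid X_1$.
- **(B3)** For each hub $h$: $(h,D,D')\perp\Gamma$ and $D\perp D'\mid h$.
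- **(B4)** For each product equation, with four new hubs $h,j,j',k$:
$$\operatorname{Link}_\Gamma(h,f_1,j),\quad\operatorname{Link}_\Gamma(j,f_2,k),\quad h\perp k\mid(j,\Gamma),$$
$$\operatorname{Link}_\Gamma(h,f_3,j'),\quad\operatorname{Link}_\Gamma(j',f_4,k),\quad h\perp k\mid(j',\Gamma).$$
- **(B5)** For each averaging equation, with two new hubs $h,k$: $\operatorname{Link}_\Gamma(h,f,k)$ and $\operatorname{Link}_\Delta(h,g,k)$.
- **(B6)** With one more hub $h_*$: $h_*\perp X_\rho\mid(D',\Gamma)$ and $h_*\perp X_\rho\mid(D,\Gamma)$.

The conclusion is $D\perp D'$. All statements are disjoint, and the construction takes polynomial time.

### 4.3 Proof of Proposition 8(a)

Let $P$ be a counterexample to $I$ on a product of alphabets $\mathcal S$ of size $q$. Give $\Gamma$ the positive law
$$\Pr(s,s',r)=\frac1{2q^2}\Bigl(1+\frac r2\bigl(\mathbf 1[s=s']-\tfrac1q\bigr)\Bigr),\qquad s,s'\in\mathcal S,\quad r=\pm1.$$
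Both $(S,S')$ and $(S,R)$ are uniform, so (B1) holds.

Put $\rho=qP$, and solve (E1)–(E3) over $\mathbb R$ by Lemma 9. For each main letter $f$, let $\bar f$ be its uniform average. Set
$$y=1+r,\qquad \tilde f(s')=\bar f+2q\bigl(f(s')-\bar f\bigr),\qquad \hat f=y\tilde f.$$
Then
$$\mathbb E[\hat f\mid S=s]=\bar f+\frac{\tilde f(s)-\bar f}{2q}=f(s),$$
so (E4) holds. Equations (E5) hold automatically.

Factor each letter as $f=\ell_fr_f$, where $\ell_\rho=r_\rho=\sqrt\rho$, and $(\ell_f,r_f)=(1,f)$ for every other letter.

Let all $\nu$ signals take values $\pm1$. We use a near-uniform Fourier construction, as in [14]. Given $\Gamma=\gamma$, assign the sign vector $x$ probability
$$2^{-\nu}\Bigl(1+\sum_{\{Y,Z\}}c_{YZ}(\gamma)\,x_Yx_Z\Bigr).\tag{4}$$
The sum runs over pairs of distinct signals, with the following coefficients.

| Pair | Coefficient |
|---|---|
| $D,D'$ | $\varepsilon^2$ |
| a hub and either anchor | $\varepsilon$ |
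| $D',X_f$ | $\varepsilon\ell_f$ |
| $X_f,D$ | $\varepsilon r_f$ |
| $h,X_f$ in any link $(h,f,k)$ | $\varepsilon^2\ell_f$ |
| $X_f,k$ in any link $(h,f,k)$ | $\varepsilon^2r_f$ |
| the two hubs of a link with letter $f_i$ in (B4) | $\varepsilon^4f_i$ |
| the outer hubs $h,k$ in (B4) | $\varepsilon^8f_1f_2$ |
| $h,k$ in (B5) | $\varepsilon^4f$ |
| $h_*,X_\rho$ | $\varepsilon^2\sqrt\rho$ |
| all other pairs | $0$ |

No pair receives conflicting coefficients. Indeed, hubs are new for each equation. The conditions $f_1\ne f_2$ and $f_3\ne f_4$ ensure that no hub is joined to the same letter as both the first and the last hub of a link. For small $\varepsilon>0$, formula (4) defines a positive distribution for every $\gamma$.

Marginalizing signals preserves the form (4). So does conditioning only on $\Delta\subseteq\Gamma$, which replaces each coefficient by its conditional average. In particular, every signal is fair given $\Gamma$. Moreover, three signals with a law of this form satisfy $Y\perp Z\mid W$ whenever
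$$c_{YZ}=c_{YW}c_{WZ},\tag{5}$$
because their law is then $\frac18(1+c_{YW}x_Yx_W)(1+c_{WZ}x_Wx_Z)$.

The conditional law of $(X_f,D,D')$ depends only on the scope of $f$, and that of $(h,D,D')$ is constant. Also $c_{X_0D}=0$. Every remaining premise is an instance of (5) that can be read from the table. In (B4) this uses $f_1f_2=f_3f_4$. In the second link of (B5) it uses $\mathbb E[\varepsilon^4f\mid\Delta]=\varepsilon^4g$. In (B6) it uses $\ell_\rho=r_\rho$.

Finally, $c_{DD'}\ne0$, so the conclusion fails. If $P$ is binary, so are all the variables constructed. ∎

### 4.4 Proof of Proposition 8(b)

Take any counterexample $P^+$, and restrict each alphabet to its support.

**Operators.** For a signal $Y$, let $H_Y$ be the Euclidean space of mean-zero real functions of $Y$, with inner product $\mathbb E[\phi(Y)\phi'(Y)]$. Every signal is independent of $\Gamma$. Hence, for each value $\delta$ of $\Delta\subseteq\Gamma$, there is a linear map
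$$T^\delta_{YZ}:H_Z\to H_Y,\qquad \phi\mapsto\mathbb E[\phi(Z)\mid Y,\Delta=\delta].$$
Its bilinear form is $\mathbb E[\phi'(Y)\phi(Z)\mid\Delta=\delta]$. This description and the tower rule give three facts:

- $(T^\delta_{YZ})^*=T^\delta_{ZY}$;
- $T^\delta_{YZ}=\mathbb E[T^\Gamma_{YZ}\mid\Delta=\delta]$;
- if $Y\perp Z\mid(W,\Delta)$, then $T^\delta_{YZ}=T^\delta_{YW}T^\delta_{WZ}$.

We omit the superscript when the pair $(Y,Z)$ is independent of $\Gamma$.

Put $G=T_{DD'}$ and $H=\operatorname{im}G$. The anchors are dependent, so $H\ne0$. By (B3), every hub satisfies
$$T_{Dh}T_{hD'}=G.\tag{6}$$

For each letter define
$$M_f(\gamma)=T^\gamma_{D'X_f}T^\gamma_{X_fD},\qquad N_f(\gamma)=GM_f(\gamma)\big|_H\in\operatorname{End}(H).$$
By (B2), these operators depend only on the scope of $f$. Also by (B2), $N_0=0$ and $N_1=GG^*|_H$. In particular, $N_1$ is positive definite.

Each $H_Y$ has a basis of $K$-valued functions, and in these bases all the maps $T$ have entries in $K$. So $H$ has a basis in which all $N_f(\gamma)$ have entries in $K$.

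**The equations hold for the operators.** The statements $\operatorname{Link}_\Delta(h,f,k)$ give
$$T^\delta_{hk}=T_{hD'}\,M_f(\delta)\,T_{Dk}.\tag{7}$$

For a product equation, compute $T^\gamma_{hk}$ once through $j$ and once through $j'$. By (6) and (7),
$$T_{hD'}M_{f_1}GM_{f_2}T_{Dk}=T_{hD'}M_{f_3}GM_{f_4}T_{Dk}.$$
Multiply on the left by $T_{Dh}$ and on the right by $T_{kD'}$. This gives $GM_{f_1}GM_{f_2}G=GM_{f_3}GM_{f_4}G$. Thus, for every value $\gamma$ of $\Gamma$,
$$N_{f_1}(\gamma)N_{f_2}(\gamma)=N_{f_3}(\gamma)N_{f_4}(\gamma).$$

For an averaging equation, (7) gives
$$T_{hD'}\,\mathbb E[M_f\mid\Delta]\,T_{Dk}=T_{hD'}M_gT_{Dk}.$$
The same multiplication yields $\mathbb E[N_f\mid\Delta]=N_g$.

So (E1)–(E5) hold with every letter $f$, including $0$ and $1$, replaced by $N_f$.

**The main operators commute.** Fix a main letter $g$ and a value $t$ of $S$. Since $S\perp R$, the value $t$ occurs together with every value $r$ of $R$. Since $S\perp S'$, it also occurs together with every value $s'$ of $S'$.

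By (E5), $N_g(t)$ therefore commutes with $N_1$, with every $N_y(r)$, and with every $N_{\tilde f}(s')$. By (E4), for each main $f$ and each value $s$,
$$N_f(s)=\mathbb E\bigl[N_y(R)\,N_{\tilde f}(S')\,N_1^{-1}\bigm|S=s\bigr].$$
Hence $N_g(t)$ commutes with $N_f(s)$, even when $s\ne t$.

**The density has nonnegative spectrum.** By (B6),
$$T_{h_*D'}M_\rho(\gamma)T_{Dh_*}=T^\gamma_{h_*X_\rho}\bigl(T^\gamma_{h_*X_\rho}\bigr)^*,$$
which is positive semidefinite. Moving the last factor on the left side to the front preserves the nonzero eigenvalues, and by (6) it produces $GM_\rho(\gamma)$. So all eigenvalues of the restriction $N_\rho(\gamma)$ are real and nonnegative.

**Extracting a distribution.** The operators $N_1$ and $N_f(s)$, for all main $f$ and all $s$, form a commuting family of matrices over $K$. They have a common eigenvector over $\overline K$. Call the corresponding eigenvalues $\lambda_1>0$ and $\lambda_f(s)$.

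Equations (E1)–(E3) are homogeneous in the letters, counting $0$ and $1$ as letters. Therefore the functions $f(s)=\lambda_f(s)/\lambda_1$ solve them, and $\rho\ge0$.

The law $\pi$ of $S$ is a positive product law by (B1). By Lemma 9,
$$P(s)=\pi(s)\,\lambda_\rho(s)/\lambda_1$$
is a counterexample to $I$.

Any $\sigma\in\operatorname{Aut}(\overline K/K)$ fixes $\pi(s)$ and permutes the eigenvalues of each matrix over $K$. So $\sigma(\lambda_\rho(s))\ge0$ and $\sigma(\lambda_1)>0$. Hence $\sigma\circ P\ge0$. ∎

## 5. Proofs of the theorems

Given a bit system, apply Proposition 6 and then Lemma 7 to obtain a disjoint implication $I$. Apply Proposition 8 to obtain $I^+$. This takes polynomial time, and:

> **(∗)** If the bit system is solvable, $I^+$ has a positive binary counterexample. If it is not solvable, $I^+$ has no counterexample on any finite alphabets.

**Proof of Theorem 1.** An invertible rational affine change of $\alpha$ does not change $\mathbb Q(\alpha)$. So we may assume that $\alpha$ is the only root in $[0,1]$ of an integer polynomial. Form $I$ and $I^+$ from the bit system of Lemma 4, and let $P$ be a positive binary counterexample to $I^+$.

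Suppose $P'$ has the same CI structure as $P$. Since $I^+$ is disjoint, $P'$ is also a counterexample to $I^+$. Put $K=\mathbb Q(P')$. Proposition 8(b) gives a counterexample to $I$ over $\overline K$ all of whose conjugates over $K$ are nonnegative.

By Lemma 7(b) and Proposition 6(b), some image $\mu$ of this counterexample solves the bit system. The probabilities of $\mu$ are sums of probabilities of the counterexample, so all conjugates of $\mu$ are nonnegative too.

Let $\sigma\in\operatorname{Aut}(\overline K/K)$. Then $\sigma\circ\mu$ is a probability distribution with the same support as $\mu$. It satisfies the same independence statements, because these are polynomial equations with integer coefficients. So it is another solution. Applying Lemma 4 to both solutions gives
$$\sigma(\alpha)=\sigma\bigl(\mu(X_1=1)\bigr)=(\sigma\circ\mu)(X_1=1)=\alpha.$$
Thus every $K$-automorphism of $\overline K$ fixes $\alpha$. Since $K$ has characteristic zero, $\alpha\in K$. ∎

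**Proof of Theorem 2.** Hardness for all three classes follows from Lemma 5 and (∗).

For membership, a probability table within the given alphabet bounds has at most exponentially many entries in the input length. A nondeterministic real RAM can guess the table. In exponential time it can then check normalization, nonnegativity or positivity, the quadratic equations of the premises, and the failure of the conclusion. By [2], the existence of a counterexample is therefore in succ-$\exists\mathbb R$. ∎

**Proof of Theorem 3.** Li [11, Theorem 1] proved that validity of disjoint CI implications for finitely supported random variables is undecidable. By Proposition 8, such an implication $I$ is valid if and only if $I^+$ is valid for all positive distributions. ∎

We have not tried to minimize the number of variables. The least number for which Matúš's conjecture fails remains to be determined.
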